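# When Bounded Co-Width Means Bounded Clique-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A co-decomposition builds a graph as a fibered product of small graphs arranged along a tree or a path. The associated parameters, tree co-width and path co-width, allow exponentially succinct descriptions and still support first-order model checking. Bumpus, Gomes, Larios-Jones and Turner, who introduced them, conjectured that trees have unbounded path co-width. They also asked whether a class of bounded twin-width can have unbounded tree co-width.

We prove the conjecture and show that the planar graphs are such a class. Both facts follow from our first result: on every class closed under adding pendant vertices or under blow-ups, bounded tree co-width is equivalent to bounded clique-width, and bounded path co-width to bounded linear clique-width. The same characterization holds for uniformly automatic classes. Second, we show that closure under subgraphs is not enough, by giving a subgraph-closed class of bounded path co-width and unbounded clique-width.

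**Keywords.** Co-width, clique-width, automatic structures

## 1 Introduction

Tree-width and clique-width measure how easily a graph can be assembled from small pieces by gluing. Each vertex is created at one place of a tree-shaped expression, and little information crosses any edge of that tree. This is why monadic second-order logic is tractable when these parameters are bounded [9].

Bumpus, Gomes, Larios-Jones and Turner [6] recently studied the dual construction, in which gluing is replaced by fibered products. A vertex is then a tuple with one coordinate for each node of an auxiliary tree. The least size of the pieces is the *tree co-width* of the graph, or its *path co-width* if the auxiliary tree must be a path. They show that, for bounded width, first-order sentences can be evaluated in time linear in the size of the co-decomposition, even though the graph may be exponentially larger.

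These parameters can be much smaller than the classical ones. Tree co-width is at most tree-width plus two, while the direct powers of a triangle have path co-width at most three and unbounded twin-width [6]. Lower bounds are harder to obtain, because the vertices may be encoded in any way, by tuples of any length. Two problems are left open in [6, Section 6.1]:

1. Do trees have unbounded path co-width, even if loops are allowed? This is conjectured there.
2. Is there a class of bounded twin-width and unbounded tree co-width?

We answer both questions positively (Corollary 13). We do so by determining when co-width is bounded on any class that is closed under adding pendant vertices, or under blowing up vertices into cliques or independent sets (Theorem 5):

1. Path co-width is bounded if and only if linear clique-width is bounded.
2. Tree co-width is bounded if and only if clique-width is bounded.

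The theorem covers trees and planar graphs, as well as bipartite, chordal, split, interval, unit interval and permutation graphs. Some assumption of this kind is needed, even for classes closed under subgraphs (Theorem 6). There are two further consequences.

*Minor-closed classes.* A minor-closed class has bounded tree co-width exactly when it has bounded tree-width. It has bounded path co-width exactly when it has bounded path-width.

*Automatic structures.* Our lower bound applies to all graphs presented by finite automata with advice. For instance, no fixed pair of word automata presents all finite trees, and no fixed pair of tree automata presents all planar graphs, however the advice is chosen.

**Related Work.** Co-decompositions are close to automatic structures [4], in particular to the uniformly automatic classes of Abu Zaid, Grädel and Reinhardt [1, 2]. Path co-width is also close to the decisional width of de Melo and de Oliveira Oliveira [15]. Our upper bound adapts the usual tree encoding of graphs of bounded clique-width [9].

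The lower bound uses three earlier ideas. Cutting an automatic presentation into finitely many products goes back to Delhommé [10]. The rank bound of Lemma 9 is the classical one for weighted automata [7], which Kuske, Liu and Lohrey [14] related to class sizes in automatic structures. Colcombet and Löding [8] proved that a structure is interpretable in a tree if its weak powerset is set-interpretable there. Their proof attaches each element to a node of the tree, and Lemma 10 is in the same spirit. We obtain such an attachment from generic degrees or twin-class sizes, which are available in ordinary graph classes.

## 2 Definitions

We write $[c]=\{1,\dots,c\}$. A *digraph* is a finite non-empty set with a binary relation. A *graph* is a symmetric digraph, without loops unless stated otherwise. The *underlying graph* of a digraph is obtained by deleting loops and forgetting directions. In a rooted tree $T$, the set $T_t$ consists of the node $t$ and its descendants. Rooted paths are rooted at an end.

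### 2.1 Graph Classes and Rank-Width

A *pendant vertex* is a new vertex adjacent to exactly one old vertex. A *blow-up* of $G$ replaces each vertex $v$ by a non-empty set $X_v$, which is a clique or an independent set according to the *kind* chosen for $v$. The sets $X_u$ and $X_v$ are completely adjacent if $uv$ is an edge, and non-adjacent otherwise.

**Definition 1.** A class $\mathcal C$ of graphs is *inflatable* if at least one of the following holds:

1. $\mathcal C$ is closed under adding pendant vertices;
2. for each $G\in\mathcal C$, there is a choice of kinds for which all blow-ups of $G$ belong to $\mathcal C$.

Two vertices are *twins* if they are equal, or if exchanging them is an automorphism. This is an equivalence relation. The *cut-rank* of $X\subseteq V(G)$ is the rank, over the two-element field, of the adjacency matrix between $X$ and its complement. Moving one vertex across the cut changes it by at most one.

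**Definition 2.** A *layout* of $G$ is a rooted tree whose leaves are the vertices of $G$ and whose internal nodes have two children. Its *width* is the largest cut-rank of the set of leaves below a node. It is *linear* if each internal node has a leaf child. The *(linear) rank-width* of $G$ is the least width of a (linear) layout.

These definitions ignore loops, and neither parameter increases when vertices are deleted. A class has bounded rank-width if and only if it has bounded clique-width [17]. The same holds for the linear versions, see [3].

Rank-width is at most tree-width plus one [16]. Linear rank-width is at most path-width plus one: if vertices are ordered by their first bag, then a single bag covers the edges crossing any given cut.

### 2.2 Co-Decompositions

**Definition 3** ([6]). A *tree co-decomposition* consists of a tree $T$, a digraph $G_t$ for each node (its *bag*), a digraph $G_e$ for each edge (its *adhesion*), and a vertex-surjective homomorphism $g_t^e:G_t\to G_e$ whenever $t$ is an end of $e$.

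Its *limit* is the following digraph. The vertices are the tuples $(x_t)_{t\in T}$ with $x_t\in V(G_t)$ and $g_s^e(x_s)=g_t^e(x_t)$ for each edge $e=st$. The pair $(x,y)$ is an edge if $(x_t,y_t)\in E(G_t)$ for all $t$.

The *width* is the largest number of vertices in a bag. The *tree co-width* of a digraph is the least width of a co-decomposition whose limit is isomorphic to it. For *path co-width*, $T$ must be a path.

### 2.3 Presentations

We prove the lower bounds in a more general model. Let $T$ be a rooted tree with at most two children per node. For $x\in[c]^T$ and $t\in T$, the *inner part* $x^{\downarrow}$ and the *outer part* $x^{\uparrow}$ of $x$ at $t$ are its restrictions to $T_t$ and to $T\setminus T_t$. A *$t$-rectangle* is a relation of the form

$$\{(x_1,\dots,x_k)\mid (x_1^{\downarrow},\dots,x_k^{\downarrow})\in A,\ (x_1^{\uparrow},\dots,x_k^{\uparrow})\in B\}.$$

A relation on $[c]^T$ has *index at most $q$* if, for every node $t$, it is a union of at most $q$ $t$-rectangles.

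**Definition 4.** A *presentation of width $c$* of a graph $G$ is a digraph $(V,E)$ such that $V\subseteq[c]^T$, both $V$ and $E$ have index at most $c$, and the underlying graph of $(V,E)$ is isomorphic to $G$. It is *linear* if $T$ is a path.

## 3 Classes of Bounded Co-Width

This section proves the following two theorems.

**Theorem 5.** *Let $\mathcal C$ be an inflatable class of graphs.*

1. *$\mathcal C$ has bounded tree co-width if and only if it has bounded clique-width.*
2. *$\mathcal C$ has bounded path co-width if and only if it has bounded linear clique-width.*

**Theorem 6.** *There is a class of graphs that is closed under subgraphs, has bounded path co-width, and has unbounded clique-width.*

We first outline the proof of Theorem 5. It establishes the equivalence of three conditions, each of which has a tree version and a linear version:

- **(A)** $\mathcal C$ has bounded (linear) rank-width.
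- **(B)** $\mathcal C$ has bounded tree (path) co-width.
- **(C)** The graphs in $\mathcal C$ have (linear) presentations of bounded width.

The implications (A) ⇒ (B) ⇒ (C) hold for every class. For (C) ⇒ (A), we give the vertices of a graph generic integer weights, and record them as numbers of pendant vertices or of twins.

Each node of a presentation arranges the weights in a matrix, indexed by inner and outer parts. This matrix has bounded rank, because the weights count the solutions of a formula. Since the weights are generic, the rank bounds the size of any matching formed by non-zero entries. It follows that each weighted vertex is essentially stored at a single node of the tree, and these nodes give a layout.

### 3.1 From Layouts to Co-Decompositions

We include loops and colours, which are needed for Theorem 6.

**Lemma 7.** *Let $G$ be a graph, possibly with loops, with at least two vertices and a layout of width $k$. Let $\kappa:V(G)\to K$ be a colouring. Then $G$ has a co-decomposition of width at most $2^{k+1}|K|+1$ in which the coordinate at the root determines the colour. If the layout is linear, the auxiliary tree is a rooted path.*

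*Proof.* Let $L_t$ be the set of leaves below a node $t$ of the layout. Call two elements of $L_t$ *$t$-equivalent* if they have the same colour and the same neighbours outside $L_t$. There are at most $2^k|K|$ classes. If $s$ is a child of $t$, each $s$-class lies in a $t$-class.

The auxiliary tree consists of the internal nodes. The bag of $t$ contains the pairs $(s,C)$, where $s$ is a child of $t$ and $C$ is an $s$-class. Unless $t$ is the root, it also contains a symbol $\bot$. All ordered pairs are edges of the bag, with two exceptions:

- pairs $((s,C),(s',C'))$ such that $s\ne s'$ and $G$ has no edge between $C$ and $C'$;
- the loop at $(x,\{x\})$, if the child $x$ is a leaf that has no loop in $G$.

The adhesion between $t$ and its parent is the complete graph, with loops, on $\bot$ and the $t$-classes. The bag of $t$ sends $\bot$ to $\bot$, and $(s,C)$ to the $t$-class containing $C$. The bag of the parent sends $(t,C)$ to $C$, and everything else to $\bot$. Both maps are surjective homomorphisms.

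A vertex of the limit points from the root along a branch to a leaf $x$. It records the classes of $x$ on this branch and equals $\bot$ elsewhere. So the vertices of the limit correspond bijectively to those of $G$.

For $x\ne y$, only the bag of their least common ancestor can forbid the edge $xy$. It does so exactly when $xy\notin E(G)$, because classes of distinct children are either completely adjacent or non-adjacent. A loop at $x$ is decided by the bag of the parent of $x$. ∎

This proves (A) ⇒ (B).

### 3.2 Rectangles and Counting

The next lemma proves (B) ⇒ (C).

**Lemma 8.** *If a digraph has tree (path) co-width at most $w$, then its underlying graph has a (linear) presentation of width $w^2$.*

*Proof.* Root the auxiliary tree. Replace each node with more than two children by a chain of copies of its bag, joined by identity maps. The limit is unchanged up to isomorphism, and its vertex set $V$ can be viewed as a subset of $[w]^T$.

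Let $e$ join a node $t$ to its parent. By surjectivity, $G_e$ has at most $w$ vertices. The elements of $V$ with a given image in $G_e$ form a $t$-rectangle. So do the edges whose two ends have given images. At the root, every relation is a rectangle. ∎

Fix a presentation $(V,E)$ of width $c$. Order the nodes of $T$ in preorder, and let $<$ be the resulting lexicographic order on $[c]^T$. For a function $f:[c]^T\to\mathbb R$, let $M_t(f)$ be the matrix with entry $f(x)$ in row $x^{\downarrow}$ and column $x^{\uparrow}$, the parts being taken at $t$.

**Lemma 9.**

1. *The relation defined in $(V,E,<)$ by a first-order formula $\varphi$ has index bounded in terms of $c$ and $\varphi$.*
2. *If a binary relation $R$ has index at most $q$ and $f(x)=|\{y\mid (x,y)\in R\}|$, then each $M_t(f)$ has real rank at most $2^q$.*

*Proof.* Fix $t$, and consider a union of $q$ rectangles $A_i\times B_i$. Group the tuples of inner parts according to which sets $A_i$ contain them. This writes both the union and its complement as *disjoint* unions of at most $2^q$ rectangles.

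(1) Equality is a rectangle. The order $<$ is a union of three rectangles, according to whether the first difference occurs before, inside or after $T_t$. Rectangles are closed under intersection, projection, permutation of variables and addition of variables. Complements were handled above, and $V$ has index at most $c$. The claim follows by induction on $\varphi$.

(2) Write $R$ as a disjoint union of at most $2^q$ rectangles $A_j\times B_j$. The entry of $M_t(f)$ in row $\alpha$ and column $\beta$ is

$$\sum_j\ |\{\alpha'\mid(\alpha,\alpha')\in A_j\}|\cdot|\{\beta'\mid(\beta,\beta')\in B_j\}|.$$

Each summand defines a matrix of rank at most one. ∎

### 3.3 Thin Sets Have Bounded Rank-Width

Let $U\subseteq[c]^T$. A *matching at $t$* is a subset of $U$ whose elements have pairwise distinct inner parts and pairwise distinct outer parts at $t$. For $r\ge1$, we call $U$ *$r$-thin* if every matching, at every node, has at most $r$ elements.

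**Lemma 10.** *Let $(U,F)$ be a graph such that $U\subseteq[c]^T$ is $r$-thin and $F$ has index at most $q$. Put $p=r+r^2+r^3$. Then $(U,F)$ has a layout of width at most $p\,2^{qp}+cr^3$. The layout is linear if $T$ is a path.*

*Proof.* Call $u\in U$ *rare at $t$* if at most $r$ elements of $U$ have the same inner part at $t$ as $u$. Otherwise, call $u$ *popular at $t$*. Every element is rare at the root. An element that is rare at $t$ is rare at all ancestors of $t$. Thinness gives two bounds.

(i) *The elements popular at $t$ have at most $r$ distinct inner parts.* Each such inner part occurs with at least $r+1$ outer parts. From $r+1$ such inner parts, we could therefore choose greedily a matching of size $r+1$.

(ii) *The elements rare at $t$ have at most $r+r^2$ distinct outer parts.* Take a maximal matching among them. Every rare element shares its inner or its outer part with one of the at most $r$ matched elements. Each matched inner part is shared by at most $r$ elements.

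For each $u$, choose a node $h(u)$ such that $u$ is rare at $h(u)$ and popular at all children of $h(u)$. Put

$$U_t=\{u\in U\mid h(u)\in T_t\}.$$

The elements of $U_t$ are rare at $t$. By (ii), they have at most $p$ outer parts at $t$.

We claim that the elements of $U\setminus U_t$ have at most $p$ inner parts at $t$. By (i), the popular ones have at most $r$. Let $u\notin U_t$ be rare at $t$. The node $h(u)$ is not a proper ancestor of $t$, since $u$ would then be rare at a child of $h(u)$. Hence $T_{h(u)}$ is disjoint from $T_t$, and the outer part of $u$ at $t$ determines its inner part at $h(u)$. So at most $r$ elements share this outer part. By (ii), there are at most $r(r+r^2)$ such elements $u$. This proves the claim.

Now write $F$ as a union of $t$-rectangles $A_i\times B_i$, for $i\in[q]$. The neighbourhood of $u\in U_t$ in $U\setminus U_t$ is determined by two pieces of data:

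- the outer part $u^{\uparrow}$;
- the set of pairs $(i,\alpha)$ such that $(u^{\downarrow},\alpha)\in A_i$, where $\alpha$ ranges over the inner parts occurring in $U\setminus U_t$.

The cut matrix of $U_t$ therefore has at most $p\,2^{qp}$ distinct rows. This bounds its rank.

At most $cr^3$ elements satisfy $h(u)=t$. Indeed, their inner part at $t$ consists of one symbol and at most two inner parts at children, each having at most $r$ possible values by (i). Each resulting inner part is shared by at most $r$ elements.

Build layouts of the non-empty sets $U_t$ bottom-up. At $t$, join the layouts built for the children, then add the elements with $h(u)=t$ one at a time. Every set of leaves below a node of the final layout is a singleton, or is obtained from some $U_t$ by removing at most $cr^3$ elements. This gives the stated width. If $T$ is a path, elements are only ever added one at a time, so the layout is linear. ∎

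### 3.4 Generic Weights

**Lemma 11.** *Let $M$ be a square matrix whose non-zero entries are pairwise distinct numbers of the form $2^{2^j}$, with $j\in\mathbb N$. If some permutation selects only non-zero entries, then $\det M\ne0$.*

*Proof.* Each non-zero term in the expansion of the determinant is $\pm2^s$, where the binary expansion of $s$ identifies the entries used. Distinct permutations thus give distinct exponents. A non-empty signed sum of distinct powers of two is not zero. ∎

**Lemma 12.** *For inflatable classes, (C) implies (A), in both versions.*

*Proof.* Suppose that all graphs in $\mathcal C$ have (linear) presentations of width at most $c$. Let $G\in\mathcal C$ have $n$ vertices, and put $d_i=2^{2^{n+i}}$ for $i\ge1$. We choose $H\in\mathcal C$ containing $G$ as an induced subgraph, and identify its vertices with those of a presentation $(V,E)$. We then define a set $U\subseteq V$ and a relation $R\subseteq U\times V$.

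*Case 1: $\mathcal C$ is closed under adding pendant vertices.* Obtain $H$ by attaching $d_i$ pendant vertices to the $i$-th vertex of $G$. Let $U$ be the set of vertices of degree at least two, so that $U=V(G)$. Let $R$ relate each element of $U$ to its neighbours of degree one.

*Case 2: $\mathcal C$ contains all blow-ups of $G$ for some choice of kinds.* Consider those with $|X_v|\ge2$ for all $v$. Each $X_v$ lies in a twin class. For $u\ne v$, the elements of $X_u$ and $X_v$ are twins exactly when both of the following hold:

- $u$ and $v$ have the same neighbours in $G-\{u,v\}$;
- $u$ and $v$ are adjacent and both of clique kind, or non-adjacent and both of independent kind.

This does not depend on the sizes of the sets. Since $d_i\ge2n$, we can choose the sizes so that the $i$-th twin class has exactly $d_i$ elements. Let $H$ be this blow-up. Let $U$ consist of the $<$-least element of each twin class, and let $R$ relate each element of $U$ to all members of its class.

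In both cases, $R$ and the edge relation of $H[U]$ are defined in $(V,E,<)$ by fixed first-order formulas. By Lemma 9(1), their index is at most some $q$ that depends only on $c$.

The function $f(x)=|\{y\mid(x,y)\in R\}|$ vanishes outside $U$, and takes pairwise distinct values $d_i$ on $U$. By Lemma 9(2), each $M_t(f)$ has rank at most $r=2^q$. A matching of size $r+1$ at $t$ would select a square submatrix of order $r+1$, non-singular by Lemma 11. Hence $U$ is $r$-thin. By Lemma 10, the (linear) rank-width of $H[U]$ is at most some $k$ that depends only on $c$.

In Case 1 we have $H[U]=G$, which finishes the proof. In Case 2, take a layout of $H[U]$ of width at most $k$, and replace each vertex by its twin class. In the linear version, add the members of the class consecutively. Each new cut is a union of twin classes that comes from an old cut or is empty, together with a subset of one further class. The rows of the first part have rank at most $k$, and the rows of the second part are all equal. So $H$, and hence $G$, has (linear) rank-width at most $k+1$. ∎

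**Proof of Theorem 5.** Lemmas 7, 8 and 12 show that (A), (B) and (C) are equivalent. Condition (A) is equivalent to bounded (linear) clique-width. ∎

### 3.5 Consequences

Call a class *uniformly tree-automatic* if there are two fixed finite tree automata with the following property. For each graph in the class, there is a finite advice tree such that the automata, reading it synchronously with their inputs, recognize the vertex set and the edge relation of a copy of the graph. The vertices of this copy are finite labelled binary trees. *Uniformly word-automatic* classes are defined in the same way with words.

**Corollary 13.**

1. *For every $w$ there is a tree $H$ such that every digraph with underlying graph $H$ has path co-width greater than $w$. In particular, this holds for $H$ with any set of loops added.*
2. *Planar graphs have bounded twin-width and unbounded tree co-width.*
3. *A minor-closed class has bounded tree co-width if and only if it has bounded tree-width. It has bounded path co-width if and only if it has bounded path-width.*
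4. *An inflatable class is uniformly tree-automatic if and only if it has bounded clique-width. It is uniformly word-automatic if and only if it has bounded linear clique-width.*

*Proof.* (1) Otherwise, by Lemma 8, the class of trees satisfies the linear version of (C). This class is inflatable, so it has bounded linear rank-width by Lemma 12. But the linear rank-width of a tree equals its path-width [3], which is unbounded.

(2) Planar graphs have twin-width at most 8 [12]. They form an inflatable class, and the $n\times n$ grid has rank-width $n-1$ [13]. Apply Theorem 5.

(3) The upper bounds follow from Lemma 7. Conversely, a minor-closed class of unbounded tree-width contains all planar graphs [19], and one of unbounded path-width contains all forests [18]. Apply (2) and (1), respectively.

(4) Given an automatic presentation of a finite graph, pad the advice and all vertices to a common tree $T$. Grouping the accepting runs by their state at $t$ writes the vertex set and the edge relation as unions of boundedly many $t$-rectangles. So (C) holds, and (A) follows. Conversely, (A) gives co-decompositions of bounded width on binary trees or paths, by Lemma 7. These can serve as advice, since the conditions of Definition 3 are local. ∎

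Together with the examples of [6], part (2) shows that tree co-width and twin-width [5] are incomparable.

### 3.6 A Subgraph-Closed Class of Bounded Path Co-Width

We now prove Theorem 6. The idea is that two coordinates can route many long paths according to an arbitrary permutation.

Let $m\ge3$ and $P=m^3$. Let $\sigma$ be a permutation of $\{0,\dots,P-1\}$ that is a product of disjoint transpositions of consecutive numbers. The digraph $W_\sigma$ has vertex set $\{0,\dots,P\}\times\mathbb Z_m$. For each $p<P$, it has the arcs

$$(p,a)\to(p+1,a+1)\quad(a\ne0),\qquad (p,0)\to(\sigma(p)+1,1).$$

**Lemma 14.** *For every permutation $\pi$ of $\mathbb Z_m$, there is $\sigma$ such that $W_\sigma$ is a disjoint union of $m$ directed paths, the path from $(0,a)$ ending at $(P,\pi(a))$.*

*Proof.* For any $\sigma$, the arcs form a bijection from the vertices with $p<P$ to those with $p>0$. The coordinate $p$ never decreases, and it increases within any two consecutive steps. So $W_\sigma$ consists of $m$ disjoint paths from $p=0$ to $p=P$.

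Call $p-a\bmod m$ the *residue* of $(p,a)$. It changes only along arcs leaving $(p,0)$, where it passes from $p$ to $\sigma(p)$. In each block $\{mj,\dots,mj+m-1\}$, let $\sigma$ perform at most one transposition, say of $mj+i$ and $mj+i+1$. Between $p=mj$ and $p=m(j+1)$, the paths then exchange the residues $i$ and $i+1$ and keep all others.

There are $m^2$ blocks, and every permutation of $m$ elements is a product of at most $m^2$ adjacent transpositions. So every permutation of the residues can be realized. At both $p=0$ and $p=P$, the residue is $-a$. ∎

**Proof of Theorem 6.** Let $S_n$ be obtained from $K_{n,n}$ by subdividing each edge $n^{10}$ times. Let $\mathcal S$ consist of all subgraphs of the graphs $S_n$. This class has unbounded tree-width and its graphs have no 4-cycles. It therefore has unbounded clique-width, because bounded clique-width implies bounded tree-width for graphs that exclude a fixed complete bipartite subgraph [11].

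Let $H$ be a subgraph of $S_n$. Call an edge of $K_{n,n}$ *intact* if its whole subdivided path lies in $H$, and let $m$ be the number of intact edges. If $m\le2$, deleting at most two vertices leaves a disjoint union of subdivided stars. Then $H$ has path-width at most 4 and Lemma 7 applies. Assume $m\ge3$.

*Cutting the paths.* Number the intact edges by $0,\dots,m-1$ in two ways. In the first numbering, edges with the same left end are consecutive. In the second, edges with the same right end are consecutive. Let $\pi$ send first numbers to second numbers, and choose $\sigma$ by Lemma 14.

Each path of $W_\sigma$ has at most $m(P+1)\le n^{10}-2$ vertices. From the intact path with first number $a$, remove a segment with as many vertices as the path of $W_\sigma$ starting at $(0,a)$. Leave at least one subdivision vertex on each side. Let $\ell_a$ and $r_{\pi(a)}$ be the left and right neighbours of this segment.

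What remains of $H$ is a disjoint union of subdivided stars. Let $H_R$ consist of the components that contain right vertices of $K_{n,n}$, and let $H_L$ consist of the other components. Then $H$ is isomorphic to the union of $H_L$, $H_R$ and the underlying graph of $W_\sigma$, together with the edges $\ell_a\,(0,a)$ and $r_a\,(P,a)$.

*The two factors.* Colour $\mathbb Z_m$ by $\kappa(0)=*$, $\kappa(m-1)=\diamond$, and $\kappa(a)=a\bmod3$ otherwise. Call $(\kappa(a),\kappa(a+1))$ a *step*. The reverse of a step is never a step. Let $K$ consist of the colours in use and two new colours $L$ and $R$, so that $|K|\le7$.

The graph $B$ consists of the cycle on $\mathbb Z_m$, the graphs $H_L$ and $H_R$, and the edges $a\,\ell_a$ and $a\,r_a$. Colour the cycle by $\kappa$, the graph $H_L$ by $L$, and the graph $H_R$ by $R$.

The graph $A$ has two vertices $L$ and $R$, each with a loop and with its own name as colour. It also has a vertex $(p,\gamma)$ of colour $\gamma$ for each $0\le p\le P$ and $\gamma\in\kappa(\mathbb Z_m)$. Its other edges join:

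- $(p,\gamma)$ to $(p+1,\delta)$, for $p<P$ and each step $(\gamma,\delta)$ with $\gamma\ne*$;
- $(p,*)$ to $(\sigma(p)+1,\kappa(1))$, for $p<P$;
- $L$ to every $(0,\gamma)$, and $R$ to every $(P,\gamma)$.

Consider the graph whose vertices are the pairs $(x,y)\in V(A)\times V(B)$ of equal colour, two pairs being adjacent when both coordinates are. The colours $L$ and $R$ contribute $H_L$ and $H_R$. The remaining vertices correspond to the pairs $(p,a)$. Since no step is reversible, the edges among them are exactly the arcs of $W_\sigma$, undirected. The only further edges are $\ell_a\,(0,a)$ and $r_a\,(P,a)$. So this graph is isomorphic to $H$.

*The width.* The graph $A$ has a path-decomposition whose bags contain $L$, $R$ and the vertices with three consecutive values of $p$. These bags have at most 17 vertices.

For $B$, sweep through $a=0,\dots,m-1$. At stage $a$, keep in the bag the cycle vertices $0$, $a$ and $a+1$, and the centres of the stars containing $\ell_a$ and $r_a$. Traverse the legs of these stars with two further vertices. Each centre is needed during consecutive stages, by the choice of the numberings. The stars containing no $\ell_a$ or $r_a$ are separate components, of path-width at most 2.

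Thus both $A$ and $B$ have linear rank-width at most 17. By Lemma 7, they have path co-decompositions of width at most $7\cdot2^{18}+1$ whose root coordinates determine the colour. Join the two roots by an edge whose adhesion is the complete graph on $K$, with loops, and use the colour maps. The result is a path co-decomposition of $H$ of the same width. ∎

## 4 Conclusions and Future Work

We have characterized bounded tree co-width and bounded path co-width on all inflatable classes and on all minor-closed classes. In particular, trees have unbounded path co-width and planar graphs have unbounded tree co-width, which settles the two problems from [6]. The characterization does not extend to all classes closed under subgraphs.

Our lower bounds rely on vertices of large degree, and we do not know whether trees of maximum degree three have unbounded path co-width. It also remains to find the growth of the largest path co-width of an $n$-vertex tree, and to characterize the hereditary classes of bounded co-width.
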